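\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\DeclareMathOperator{\dist}{dist}

\title{Exchanging edges between many spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that two sequences of $k$ bases of a graphic matroid of rank $r$ with the same multiset union are joined by at most $(k-1)r^2$ symmetric exchanges.
For three bases the previous bound was cubic in $r$, and the argument gives a short proof of White's conjecture for graphic matroids.
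We also show that $4kr+O(r^8)$ exchanges suffice, which determines the largest exchange distance of long sequences up to an absolute constant.
Similar bounds hold for cographic matroids.
\end{abstract}

\section{Introduction}

Let $(B_1,\dotsc,B_k)$ be a sequence of bases of a matroid.
A \emph{symmetric exchange} picks $e\in B_i\setminus B_j$ and $f\in B_j\setminus B_i$ such that $B_i-e+f$ and $B_j-f+e$ are bases, and puts these in place of $B_i$ and $B_j$.
Two sequences of the same length are \emph{compatible} if each element lies in the same number of bases of both.
White~\cite{white} conjectured that compatible sequences are always joined by symmetric exchanges.
Larson~\cite{larson} recently found a binary counterexample.
For graphic matroids, however, the conjecture was proved by Farber, Richter and Shank~\cite{frs} when $k=2$ and by Blasiak~\cite{blasiak} in general, and Ercan~\cite{ercan} has extended it to regular matroids.

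The least number of exchanges needed is the \emph{exchange distance} of the two sequences.
Hamidoune (see~\cite{cm}) conjectured that for $k=2$ it is at most the rank $r$.
For general $k$ it can be as large as $(k-1)r$.
To see this, replace each edge of a path of length $r$ by $k$ parallel edges, split the resulting graph into $k$ spanning trees, and shift the trees cyclically.
Every exchange transposes two edges of one parallel class, and each class needs $k-1$ transpositions.

B\'erczi, M\'atrav\"olgyi and Schwarcz~\cite{bms} proved the following bound for pairs, along with a bound of $2r^2$ for regular matroids.

\begin{theorem}[B\'erczi, M\'atrav\"olgyi and Schwarcz~\cite{bms}]\label{thm:pairs}
Compatible pairs of bases of a graphic matroid of rank $r$ have exchange distance at most $r^2$.
\end{theorem}

Less is known about longer sequences.
Polynomial bounds for graphic matroids appeared only recently, in the preprint~\cite{poly}, where the bound for three spanning trees of an $n$-vertex graph is $2n^3+n^2$.
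Our first result is that the quadratic bound holds for any number of bases.

\begin{theorem}\label{thm:quadratic}
Compatible sequences of $k$ bases of a graphic matroid of rank $r$ have exchange distance at most $(k-1)r^2$.
\end{theorem}

The proof takes about a page and uses none of the results above, so it also gives a new proof of Blasiak's theorem.

Ercan~\cite{ercan} showed that the exchange distance is $O_r(k)$ in matroids that satisfy White's conjecture.
Our second result finds the correct dependence on $r$ for graphic matroids.

\begin{theorem}\label{thm:linear}
Compatible sequences of $k$ bases of a graphic matroid of rank $r$ have exchange distance at most $4kr+24r^8$.
If the matroid is simple, then $4kr$ may be replaced by $3kr$.
\end{theorem}

Together with the example above, this shows that the largest exchange distance is $\Theta(kr)$ whenever $k\geq\max\{2,r^7\}$.
We do not obtain a linear bound for short sequences, and in particular we do not settle Hamidoune's conjecture for graphs.

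Both theorems pass to cographic matroids.
This needs a little more than duality, since the corank of such a matroid is not bounded in terms of its rank.

\begin{theorem}\label{thm:cographic}
Compatible sequences of $k$ bases of a cographic matroid of rank $r$ have exchange distance at most $5(k-1)r^2$ and at most $7kr+O(r^6)$.
\end{theorem}

Section~\ref{sec:quadratic} contains the proof of Theorem~\ref{thm:quadratic}.
In Section~\ref{sec:long} we prove a version of Theorem~\ref{thm:linear} whose error term depends on the number of edges.
We remove this dependence in Section~\ref{sec:parallel}, where we also prove Theorem~\ref{thm:cographic}, and we end with some questions in Section~\ref{sec:conc}.

\subsection{Notation}

Graphs are finite and may have parallel edges.
Every graphic matroid is the cycle matroid of a connected graph, and loops lie in no spanning tree.
So in Sections~\ref{sec:quadratic} and~\ref{sec:long} we let $G=(V,E)$ be a connected loopless graph with $r+1\geq2$ vertices and $m$ edges.
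We identify a spanning tree with its edge set.
For $Z\subset V$, we write $E[Z]$ for the set of edges with both ends in $Z$, and $G/Z$ for the graph obtained by deleting $E[Z]$ and identifying the vertices of $Z$.

We write $\bT=(T_1,\dotsc,T_k)$ and $\bU=(U_1,\dotsc,U_k)$ for sequences of spanning trees and $\dist(\bT,\bU)$ for their exchange distance.
All exchanges are symmetric.
An exchange can be undone by another, so $\dist(\bT,\bU)=\dist(\bU,\bT)$.

Let $T$ be a spanning tree and $A$ a subtree of $T$, possibly a single vertex.
When $T$ is \emph{rooted} at $A$, the \emph{parent edge} of a vertex $v\notin V(A)$ is the first edge of the path in $T$ from $v$ to $A$.
This gives a bijection from $V\setminus V(A)$ to $T\setminus E(A)$.

\section{The quadratic bound}\label{sec:quadratic}

We turn $T_1$ into $U_1$ by growing a common subtree one edge at a time, much as an arborescence is grown in Lov\'asz's proof~\cite{lovasz} of Edmonds' branching theorem.
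Once an edge has joined this subtree it is never moved again.

\subsection{Adding one edge}

\begin{lemma}\label{lem:edge}
Let $\bT$ and $\bU$ be two partitions of $E$ into $k$ spanning trees.
Let $A$ be a common subtree of $T_1$ and $U_1$, and let $y\in U_1$ have exactly one end in $A$.
Then at most $r$ exchanges transform $\bT$ into a partition whose first tree contains $A$ and $y$.
\end{lemma}

\begin{proof}
Let $R=V(A)$ and write $y=aw$, where $a\in R$ and $w\notin R$.
If $y\in T_1$ there is nothing to do, so we may assume that $y\in T_2$.
Let $P$ be the path in $T_1$ from $w$ to $A$.
The cycle in $T_1+y$ consists of $y$, the path $P$ and a path in $A$.
Let $W$ be the vertex set of the component of $T_2-y$ that contains $w$.
Note that $a\notin W$.

If $P$ has a vertex outside $W$, then some edge $e$ of $P$ has exactly one end in $W$.
Both $T_1-e+y$ and $T_2-y+e$ are then spanning trees, and we finish by exchanging $e$ and $y$.
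Otherwise we shrink $W$.

\begin{claim*}
If $V(P)\subset W$, then there is an exchange that moves no edge of $A\cup P$, does not move $y$, and replaces $W$ by a proper subset.
\end{claim*}

The claim implies the lemma.
Indeed, these exchanges do not change $P$, and $2\leq|W|\leq r$ for as long as $V(P)\subset W$.
So after at most $r-1$ of them we can make the final exchange.

To prove the claim, root $T_1$ and $U_1$ at $A$, and root $T_2,\dotsc,T_k$ at $w$.
We first count the edges of $E[W]\setminus E(A)$ using $\bU$.
Each of $U_2,\dotsc,U_k$ contains at most $|W|-1$ of them.
Each one that lies in $U_1$ is the parent edge of a vertex of $W\setminus R$.
This vertex is not $w$, because the parent edge of $w$ in $U_1$ is $y\notin E[W]$.
Hence
\begin{equation}\label{eq:count}
|E[W]\setminus E(A)|\leq(k-1)(|W|-1)+|W\setminus R|-1.
\end{equation}
On the other hand, the vertices of $W$ have $(k-1)(|W|-1)+|W\setminus R|$ parent edges in $T_1,\dotsc,T_k$, all distinct and outside $A$.
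By~\eqref{eq:count}, some vertex $s\in W$ has a parent edge $b$, in some tree $T_i$, whose other end is outside $W$.
As $T_2$ is connected on $W$ and rooted at $w$, we have $i\neq2$.
Also $b$ is not an edge of $P$, since $V(P)\subset W$.

Let $D$ be the vertex set of the component of $T_i-b$ that contains $s$.
Then $w\notin D$.
For $i\geq3$ this is because $w$ is the root.
For $i=1$ it is because $D$ is disjoint from $R$, while $P$ joins $w$ to $R$ in $T_1-b$.
Let $Q$ be the path in $T_2$ from $s$ to $w$, which lies inside $W$.
Since $s\in D$ and $w\notin D$, some edge $f$ of $Q$ has exactly one end in $D$.
Thus $T_i-b+f$ is a spanning tree.

The only edge of $T_2$ leaving $W$ is $y$, so the cycle in $T_2+b$ contains $Q$.
Thus $T_2-f+b$ is also a spanning tree, and we may exchange $b$ and $f$.
Deleting $f$ splits the tree $T_2\cap E[W]$ into a part containing $w$ and a part containing $s$, and $b$ attaches the second part to $V\setminus W$.
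So after the exchange $W$ is the vertex set of the first part, as required.
\end{proof}

\subsection{Fixing whole trees}

We now allow the trees of a sequence to share edges.

\begin{lemma}\label{lem:fix}
Let $\bT$ and $\bU$ be compatible sequences of $k$ spanning trees of $G$, and let $I\subset\{1,\dotsc,k\}$.
Then at most $|I|r^2$ exchanges transform $\bT$ into a sequence that agrees with $\bU$ in every position of $I$.
\end{lemma}

\begin{proof}
Replace each edge by as many parallel copies as there are trees of $\bT$ containing it, and give one copy to each of these trees.
Do the same for $\bU$, using the same copies.
Both sequences become partitions of the edges of one graph into spanning trees.
An exchange in this graph either swaps two copies of one edge, which has no effect in $G$, or corresponds to an exchange in $G$.
So we may assume that $\bT$ and $\bU$ are partitions of $E$.

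Let $i\in I$, say $i=1$.
Start with a single vertex as $A$ and apply Lemma~\ref{lem:edge} $r$ times, each time adding to $A$ an edge of $U_1$ that leaves it.
After at most $r^2$ exchanges the first tree is $U_1$.
Delete this tree from both partitions and repeat for the other positions in $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
Apply Lemma~\ref{lem:fix} with $I=\{1,\dotsc,k-1\}$.
The last trees then agree by compatibility.
\end{proof}

\section{Long sequences}\label{sec:long}

Let $q=q(m)=2m(2m+1)$.
The aim of this section is the following.

\begin{proposition}\label{prop:long}
If $\bT$ and $\bU$ are compatible sequences of $k$ spanning trees of $G$, then
\[
\dist(\bT,\bU)\leq3kr+qr^2(m+3r^2).
\]
\end{proposition}

We turn $q$ of the trees into a reservoir, from which any other tree can obtain a suitable edge by a single exchange.
Auxiliary bases were used by Laso\'n and Micha{\l}ek~\cite{lm} to prove White's conjecture up to saturation.
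Here they must be found inside the given sequence, and their number must not depend on $k$.

In Section~\ref{sec:pivots} we describe the changes to be made to the other trees.
In Section~\ref{sec:reservoir} we order these changes so that the reservoir never runs out.
In Section~\ref{sec:slack} we show that either a reservoir can be built or we can pass to smaller graphs.

\subsection{Pivots}\label{sec:pivots}

An \emph{arc} is a pair $(v,e)$ in which $v$ is an end of the edge $e$.
We think of it as $e$ directed away from $v$.
There are $2m$ arcs, which we identify with the standard basis of $\mathbb{R}^{2m}$.
For a spanning tree $T$ rooted at a vertex, let $\vec T$ be the sum of the arcs $(v,e)$ such that $e$ is the parent edge of $v$.

A \emph{pivot at $v$} replaces a spanning tree $T$ by a spanning tree $T-e+f$, where $e\in T$ and $f\notin T$ are both incident to $v$.
We say that it \emph{takes} the arc $(v,f)$ and has \emph{balance} $(v,e)-(v,f)$.
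The balance of a sequence of pivots is the sum of their balances.

We use the following observation.
Suppose that every vertex other than $\rho$ chooses an incident edge, and that following the chosen edges from any vertex leads to $\rho$.
Then the chosen edges form a spanning tree, and they are its parent edges when it is rooted at $\rho$.
The next lemma is a standard consequence.

\begin{lemma}\label{lem:tree}
Let $T$ and $U$ be spanning trees rooted at a vertex $\rho$.
Then $T$ can be transformed into $U$ by one pivot at each vertex whose parent edges in $T$ and $U$ differ, replacing the former by the latter.
The balance of this sequence is $\vec T-\vec U$.
\end{lemma}

\begin{proof}
Process the vertices other than $\rho$ in order of their distance from $\rho$ in $U$.
At any time, let the processed vertices choose their parent edges in $U$ and the others their parent edges in $T$.
From any vertex, the chosen edges follow $T$ until they reach $\rho$ or a processed vertex, and then follow $U$ to $\rho$.
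So they form a spanning tree throughout.
\end{proof}

Compatible sequences use each edge equally often, but after rooting they need not use each arc equally often.
The next lemma will correct for this.

\begin{lemma}\label{lem:cycle}
Let $K$ be a directed cycle of length $\ell\geq2$ with vertices $v_0,\dotsc,v_{\ell-1}$ and distinct edges $e_j=v_jv_{j+1}$ of $G$, where indices are taken modulo $\ell$.
Put
\[
z_K=\sum_{j=0}^{\ell-1}\bigl((v_j,e_{j-1})-(v_j,e_j)\bigr).
\]
For every spanning tree $T$, there is a sequence of at most $2\ell$ pivots from $T$ to itself that has balance $z_K$ and takes each arc at most once.
\end{lemma}

\begin{proof}
Root $T$ at $v_0$.
Form $S$ from $T$ by making $e_j$ the parent edge of $v_j$ for $1\leq j\leq\ell-1$.
Form $S'$ in the same way, using $e_{j-1}$ in place of $e_j$.
Both are spanning trees rooted at $v_0$, as the chosen edges follow $T$ until they meet $K$ and then go round $K$ to $v_0$.
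Moreover, $S'=S-e_{\ell-1}+e_0$.

Go from $T$ to $S$ by Lemma~\ref{lem:tree}, from $S$ to $S'$ by a pivot at $v_0$, and from $S'$ to $T$ by Lemma~\ref{lem:tree}.
This uses at most $2\ell-1$ pivots, with balance
\[
(\vec T-\vec S)+\bigl((v_0,e_{\ell-1})-(v_0,e_0)\bigr)+(\vec{S'}-\vec T)=z_K.
\]
The first stage takes distinct arcs at $v_1,\dotsc,v_{\ell-1}$ that do not occur in $\vec T$.
The second takes an arc at $v_0$, and the third takes distinct arcs that do occur in $\vec T$.
So no arc is taken twice.
\end{proof}

\subsection{The reservoir}\label{sec:reservoir}

Suppose that $G-v$ is connected for every vertex $v$, and fix a spanning tree $L_v$ of $G-v$.
For each arc $(v,e)$, the set $L_v+e$ is a spanning tree of $G$ in which $v$ is a leaf.
A \emph{reservoir} is a sequence $(C_1,\dotsc,C_q)$ consisting of $2m+1$ copies of $L_v+e$, labelled $(v,e)$, for every arc $(v,e)$.

A leaf is still a leaf after its edge has been exchanged (compare~\cite[Lemma~2.3]{ipst}), so these trees can be used repeatedly.
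To be precise, suppose that $T-e+f$ arises from $T$ by a pivot at $v$.
Then
\[
(T,\;L_v+f)\longmapsto(T-e+f,\;L_v+e)
\]
is an exchange.
We make it with a tree labelled $(v,f)$, which we then relabel $(v,e)$.
The vector recording the number of trees with each label changes by the balance of the pivot.

To keep a tree of every label available, we use the Steinitz lemma in the following form.

\begin{lemma}[Grinberg and Sevast'yanov~\cite{gs}]\label{lem:steinitz}
Any finite list of vectors in $[-1,1]^d$ with sum zero can be ordered so that all its partial sums lie in $[-d,d]^d$.
\end{lemma}

\begin{lemma}\label{lem:reservoir}
Let $k>q$, and let $\bT$ and $\bU$ be compatible sequences of $k$ spanning trees that begin with the same reservoir.
Then $\dist(\bT,\bU)\leq3kr+qr^2$.
\end{lemma}

\begin{proof}
Root the trees $T_i$ and $U_i$ with $i>q$ at a common vertex, and let
\[
z=\sum_{i>q}(\vec T_i-\vec U_i).
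\]
Write $z(v,e)$ for the coordinate of $z$ at the arc $(v,e)$.
Compatibility gives $z(u,e)+z(v,e)=0$ for every edge $e=uv$.
Each vertex has equally many parent edges in $T_i$ and $U_i$, so $\sum_{e\ni v}z(v,e)=0$ for every vertex $v$.

Form a digraph with $z(v,e)$ copies of the arc $(v,e)$ whenever this number is positive.
By the two identities, no edge is used in both directions and every vertex has equal in- and out-degree.
The digraph has at most $kr$ arcs, as the positive part of $z$ is bounded by $\sum_{i>q}\vec T_i$.
So it decomposes into directed cycles $K_1,\dotsc,K_t$ of total length at most $kr$, and
\begin{equation}\label{eq:zero}
z+z_{K_1}+\dotsb+z_{K_t}=0.
\end{equation}

We have two kinds of \emph{job} to carry out.
\begin{itemize}
\item For each $i>q$, transform $T_i$ into $U_i$ using Lemma~\ref{lem:tree}.
\item For each $j\leq t$, apply Lemma~\ref{lem:cycle} to $K_j$ and the tree currently in position $k$.
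\end{itemize}
A job of the second kind leaves its tree as it found it, and its balance does not depend on that tree.
The jobs may therefore be done in any order.
They use at most $kr+2kr$ pivots in total.
Each job takes each arc at most once and has balance in $[-1,1]^{2m}$, and the balances sum to zero by~\eqref{eq:zero}.

Order the jobs by Lemma~\ref{lem:steinitz}, and perform every pivot as an exchange with the reservoir.
At the start of each job there are at least $(2m+1)-2m=1$ trees with each label, so the job can be completed.
When all the jobs are done, the sequence agrees with $\bU$ outside the first $q$ positions.
Theorem~\ref{thm:quadratic} corrects these positions with at most $qr^2$ further exchanges.
\end{proof}

\subsection{Building a reservoir}\label{sec:slack}

Let $x(e)$ be the number of trees of $\bU$ that contain $e$, and write $x(F)=\sum_{e\in F}x(e)$.
The \emph{slack} of a non-empty set $Z\subset V$ is
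\begin{equation}\label{eq:slack}
\sigma(Z)=k(|Z|-1)-x(E[Z])=\sum_{i=1}^k\bigl(|Z|-1-|U_i\cap E[Z]|\bigr).
\end{equation}
The $i$th summand is non-negative, and is zero exactly when $U_i$ is connected on $Z$.
Compatible sequences have the same slacks.

We need the theorem of Nash-Williams~\cite{nw} that the edges of a graph can be partitioned into $p$ forests if and only if every non-empty vertex set $Z$ spans at most $p(|Z|-1)$ edges.

\begin{proof}[Proof of Proposition~\ref{prop:long}]
We use induction on $m$.
If $k\leq q$ the result follows from Theorem~\ref{thm:quadratic}, so assume that $k>q$.

\textit{Case 1.} Some edge $e$ has $x(e)\leq q$.

Apply Lemma~\ref{lem:fix} to the positions $i$ with $e\in U_i$, using at most $qr^2$ exchanges.
The other positions hold non-empty compatible sequences of spanning trees of $G-e$.
By induction, and as $q(m)$ is increasing,
\[
\dist(\bT,\bU)\leq qr^2+3kr+qr^2(m-1+3r^2),
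\]
as required.

\textit{Case 2.} Some set $Z$ with $2\leq|Z|\leq r$ has $\sigma(Z)\leq qr$.

By~\eqref{eq:slack}, at most $qr$ of the trees $U_i$ are disconnected on $Z$.
Apply Lemma~\ref{lem:fix} to their positions, using at most $qr^3$ exchanges.
If no other positions remain we are done.
Otherwise they hold compatible sequences in which $Z$ has slack zero, so every tree of both sequences is connected on $Z$.

The spanning trees of $G$ that are connected on $Z$ are exactly the unions of a spanning tree of $G[Z]$ and a spanning tree of $G/Z$.
We may therefore make exchanges in these two graphs separately.
Let them have $r_1+1$ and $r_2+1$ vertices and $m_1$ and $m_2$ edges.
Then $r_1+r_2=r$ and $m_1+m_2=m$, and all four numbers are positive.
By induction,
\[
\dist(\bT,\bU)\leq qr^3+3kr+qr^2(m+3r_1^2+3r_2^2).
\]
This suffices, because $3r^2-3r_1^2-3r_2^2=6r_1r_2\geq r$.

\textit{Case 3.} Neither Case 1 nor Case 2 applies.

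First note that $G-v$ is connected for every vertex $v$.
Otherwise, let $Z$ consist of $v$ and the vertices of one component of $G-v$.
Then $2\leq|Z|\leq r$ and every spanning tree is connected on $Z$, so $\sigma(Z)=0$ and Case 2 applies.

Hence there is a reservoir $(C_1,\dotsc,C_q)$.
Let $x'(e)$ be $x(e)$ minus the number of trees $C_j$ that contain $e$.
Then $x'(e)\geq0$ since $x(e)>q$, and $x'(E)=(k-q)r$.
For $2\leq|Z|\leq r$ we have
\[
x'(E[Z])\leq x(E[Z])=k(|Z|-1)-\sigma(Z)\leq(k-q)(|Z|-1).
\]
The bound $x'(E[Z])\leq(k-q)(|Z|-1)$ also holds when $|Z|=1$ or $Z=V$.
By Nash-Williams' theorem, the graph with $x'(e)$ copies of each edge $e$ is the union of $k-q$ edge-disjoint forests.
Counting edges shows that they are spanning trees.

Thus the reservoir extends to a sequence compatible with $\bT$ and $\bU$.
By Lemma~\ref{lem:fix}, each of $\bT$ and $\bU$ is within $qr^2$ exchanges of a sequence that begins with this reservoir.
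Lemma~\ref{lem:reservoir} now gives $\dist(\bT,\bU)\leq3kr+3qr^2$, which completes the induction.
\end{proof}

\section{Parallel elements and cographic matroids}\label{sec:parallel}

The \emph{simplification} of a matroid is obtained by deleting its loops and all but one element of each parallel class.

\begin{lemma}\label{lem:parallel}
Let $M$ be a matroid of rank $r$.
If all compatible sequences of $k$ bases of its simplification have exchange distance at most $d$, then all compatible sequences of $k$ bases of $M$ have exchange distance at most $d+(k-1)r$.
\end{lemma}

\begin{proof}
Let $(B_1,\dotsc,B_k)$ and $(B'_1,\dotsc,B'_k)$ be compatible.
Replacing each element by its parallel class gives compatible sequences in the simplification.
An exchange of two classes there can be copied in $M$ by exchanging the elements that currently represent them in the two bases.
So after at most $d$ exchanges, $B_i$ and $B'_i$ meet the same parallel classes for every $i$.

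Now treat the positions $i=1,\dotsc,k-1$ in turn.
If $f\in B'_i\setminus B_i$, then $B_i$ contains an element $e$ parallel to $f$.
The earlier positions already agree, so compatibility gives some $j>i$ with $f\in B_j$.
Exchange $e$ and $f$.
After at most $r$ such exchanges we have $B_i=B'_i$, and at the end the last position agrees as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We may assume that $r\geq1$.
A simple graph on $r+1$ vertices has $m\leq r^2$ edges, so $q\leq6r^4$ and $qr^2(m+3r^2)\leq24r^8$.
Proposition~\ref{prop:long} gives the bound for simple graphic matroids, and Lemma~\ref{lem:parallel} gives the general bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cographic}]
The simplification of the matroid is the dual of the cycle matroid of a connected graph $H$ with no edge cut of size one or two.
Let $H$ have $n$ vertices and $m$ edges, so that $r=m-n+1$.
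If $n=1$, the simplification has only one basis and Lemma~\ref{lem:parallel} applies with $d=0$.
Otherwise $H$ has minimum degree at least three, so $m\geq3n/2$.
It follows that $n-1\leq2r$ and $m\leq3r$.

Taking complements turns bases into spanning trees of $H$, and preserves compatibility and exchanges.
By Theorem~\ref{thm:quadratic} and Proposition~\ref{prop:long}, applied to $H$ without its loops, the exchange distance in the simplification is at most $4(k-1)r^2$ and at most $6kr+O(r^6)$.
Now apply Lemma~\ref{lem:parallel}.
\end{proof}

\section{Conclusion}\label{sec:conc}

Let $D(k,r)$ be the largest exchange distance between compatible sequences of $k$ bases of a graphic matroid of rank $r$.
We now know that
\[
(k-1)r\leq D(k,r)\leq\min\{(k-1)r^2,\ 4kr+24r^8\}.
\]
The reservoir is only useful when there are many more trees than parallel classes, so short sequences will need a different argument.

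\begin{question}
Is $D(k,r)=O(kr)$ for all $k$ and $r$?
\end{question}

One approach would be to choose the edges in Lemma~\ref{lem:edge} so that the exchanges made while adding one edge also help to add later ones.
For long sequences, it remains to find the constant.

\begin{question}
Is $D(k,r)=(k-1)r$ when $k$ is sufficiently large in terms of $r$?
\end{question}

Finally, Theorems~\ref{thm:quadratic}--\ref{thm:cographic} cover the two infinite families from which regular matroids are built.

\begin{question}
Do compatible sequences of $k$ bases of a regular matroid of rank $r$ have exchange distance $O(kr^2)$?
\end{question}

\end{document}
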